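\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\conn}{\leftrightarrow}

\title{Network reduction with reliability and correlation guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must a random network be in order to connect a few marked vertices the way a given one does? We study this vertex sparsification problem for the random-cluster model with fixed $q\ge1$, which includes network reliability and the ferromagnetic Ising and Potts models.

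Every network with $k$ terminals is shown to have a reweighted minor with $O(k^2/(\eps\delta^2))$ edges that preserves the connection probabilities between all sets of terminals. Up to an error $\eps$, each probability lies between the values it takes in the original network when the edge odds are scaled by $e^{-\delta}$ and by $e^{\delta}$. The dependence on $k$ is optimal, and it drops to $k\log k$ if only pairs of terminals matter. The same upper bounds hold for Ising correlations. Outside a small set of temperatures, a minor of polynomial size works with no rescaling at all.
\end{abstract}

\section{Introduction}

A large network is often observed only at a few vertices, its \emph{terminals}. One would then like to replace it by a small network that the terminals cannot tell apart from the original. The replacement is most useful when it is a \emph{minor}, since deletions and contractions preserve planarity, treewidth and similar structure.

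For deterministic quantities, such \emph{vertex sparsifiers} have a developed theory. Networks whose size depends only on the number $k$ of terminals can preserve minimum cuts \citep{hagerup,moitra} and distances \citep{knz}. \citet{lischild} showed that a reweighted minor with $O(k\log k/\delta^2)$ edges preserves all effective resistances between terminals up to a factor $1\pm\delta$.

Much less is known when the edges are random. In \emph{network reliability}, edges fail independently and one asks which terminals remain connected \citep{mooreshannon,colbourn}. In a \emph{ferromagnet with hidden spins}, one asks for the correlations of the visible ones \citep{bresler}. The classical tools are local rules. Series and parallel reductions are exact but seldom apply, while star--triangle moves are in general only approximate \citep{chari}. Ising models have recently been sparsified for the purpose of sampling \citep{feng}, but that work concerns the law of all the spins and does not bound the size in terms of $k$. To our knowledge, it has remained open whether these models have vertex sparsifiers of polynomial size.

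\paragraph{The obstacle.}
Effective resistance is homogeneous in the edge weights. The relative influences of the $m$ edges therefore add up to one, a typical edge has influence $O(1/m)$, and removing typical edges in an unbiased manner causes errors of summable variance. Connection probabilities have no such homogeneity. Near a phase transition their total influence can be arbitrarily large, and a reduction that starts away from a transition may drift towards one.

\paragraph{A shrinking window.}
We follow two copies of the network, one slightly weakened and one slightly strengthened, and move them towards each other while edges are being removed. This motion serves two purposes. It limits the time spent at high influence, since the gap between the copies closes at a rate equal to their total influence. It also creates, edge by edge, a drift that pays for the variance of the removals.

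The guarantee places the reduced network between two rescaled copies of the original. For cuts and resistances, this is exactly what a multiplicative approximation means. The main consequences, for fixed $q$, are as follows.
\begin{itemize}
\item A minor with $O(k^2/(\eps\delta^2))$ edges preserves all set-to-set connection probabilities, and $\Omega(k^2)$ edges can be necessary. For pairs of terminals, $O(k\log k/(\eps\delta^2))$ edges suffice. Nothing is assumed about the graph or its weights.
\item The additive error can be removed for a prescribed list of events. The size then grows only logarithmically with their rarity, which covers highly reliable networks.
\item For Ising and Potts models, the rescaling is a small change of temperature. At most temperatures it can be dropped.
\end{itemize}
We do not obtain a polynomial bound that holds without rescaling at \emph{every} temperature. For that case we prove only that some bound independent of the network exists.

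\paragraph{Related techniques.}
The closest work is that of \citet{lischild}, from which we take the idea of an unbiased random choice between removing an edge and reweighting it. Selecting edges by a local cost that dominates the variation of a prescribed family of test functions appears there and in the coarsening algorithms of \citet{loukas}. Trading a small change of parameter for robustness is known in percolation as sprinkling \citep{accfr}, and the tail estimate follows \citet{freedman}. The junta theorem of \citet{friedgut} also converts bounded influence into few relevant edges, but its bound is exponential in the influence, and it needs independent edges whose probabilities stay away from $0$ and $1$.

\section{Random networks and their minors}

This section fixes the model and records the few facts about it that are needed. All proofs are collected in Appendix~\ref{app:proofs}.

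\subsection{The random-cluster model}

Fix a real number $q\ge1$. A \emph{network} consists of a finite multigraph $G=(V,E)$, a set $T\subseteq V$ of $k\ge2$ terminals, and a vector of \emph{odds} $v\in[0,\infty]^E$. Set $p_e=v_e/(1+v_e)$, with $p_e=1$ when $v_e=\infty$. A configuration $\omega\in\{0,1\}^E$ declares each edge open or closed, and has probability
\[
\phi_v(\omega)\ \propto\ q^{\,n(\omega)}\prod_{e\in E}p_e^{\omega_e}(1-p_e)^{1-\omega_e},
\]
where $n(\omega)$ is the number of connected components formed by the open edges. We write $\phi_v(f)$ for the expectation of $f$. The case $q=1$ is the reliability model with independent failures.

An edge is \emph{live} if $0<v_e<\infty$ and \emph{frozen} otherwise. The following facts are standard \citep[Theorems 3.1 and 3.8]{grimmett}.

\begin{property}\label{prop:fkg}
(a) Increasing functions of $\omega$ have non-negative covariance under $\phi_v$. (b) Given the states of all other edges, the odds that $e$ is open equal either $v_e$ or $v_e/q$.
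\end{property}

Differentiating the definition gives, for every live edge,
\begin{equation}\label{eq:russo}
\frac{\partial\,\phi_v(f)}{\partial\log v_e}=\Cov_v(f,\omega_e).
\end{equation}
In particular, if $f$ is increasing, then $\phi_v(f)$ is non-decreasing in each $v_e$.

\subsection{Terminal observables}

The open edges partition $T$ into blocks of mutually connected terminals. A \emph{terminal observable} is a function of this partition with values in $[0,1]$. It is \emph{increasing} if it does not decrease when blocks merge. An example is the indicator of the event $A\conn A'$ that some terminal of $A$ is connected to some terminal of $A'$.

All terminal observables are controlled by one function, the \emph{rank}
\[
R(\omega)=k-(\text{number of blocks})\in\{0,\ldots,k-1\}.
\]

\begin{property}\label{prop:rank}
For every terminal observable $f$, both $R+f$ and $R-f$ are increasing.
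\end{property}

Indeed, opening an edge either leaves the partition unchanged or raises $R$ by one, and $f$ changes by at most one.

\subsection{Reweighted minors}

A \emph{reweighted minor} $H$ is obtained by deleting edges, contracting edges that do not join two distinct terminals, deleting isolated non-terminals, and then assigning new odds. It has the same terminals as $G$, and $\phi_H(f)$ denotes the expectation of a terminal observable in $H$. To find a small minor, it suffices to freeze most edges.

\begin{property}\label{prop:freeze}
If $v'$ has $m$ live edges, then $G$ has a reweighted minor $H$ with at most $m+k-1$ edges such that $\phi_H(f)=\phi_{v'}(f)$ for every terminal observable $f$.
\end{property}

\section{Approximation at the terminals}

We now state the guarantee, derive its consequences for the two applications, and examine how far it can be improved. Throughout, $0<\delta\le1/2$ and, except where it is set to zero, $0<\eps\le1$. Implied constants are absolute.

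\subsection{The main guarantee}

\begin{definition}
Let $\F$ be a family of increasing terminal observables. A network $H$ is an $(\F,\eps,\delta)$-approximation of $(G,v)$ if
\[
\phi_{e^{-\delta}v}(f)-\eps\ \le\ \phi_H(f)\ \le\ \phi_{e^{\delta}v}(f)+\eps\qquad\text{for all } f\in\F .
\]
\end{definition}

\begin{theorem}[Small minors]\label{thm:main}
For every finite non-empty family $\F$ of increasing terminal observables, every network has a reweighted minor with
\[
O\!\left(\frac{q^{3/2}\,k\log(2|\F|)}{\eps\,\delta^2}\right)
\]
edges that is an $(\F,\eps,\delta)$-approximation.
\end{theorem}

The family enters only through its logarithm, so exponentially many observables can be preserved at once.

\subsection{Implications for reliability}

There are at most $4^k$ events $A\conn A'$ with $A,A'\subseteq T$, and at most $k^2$ of them concern two single terminals.

\begin{corollary}\label{cor:rel}
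Every network has a reweighted minor with $O(q^{3/2}k^2/(\eps\delta^2))$ edges that approximates all events $A\conn A'$. It has one with $O(q^{3/2}k\log k/(\eps\delta^2))$ edges that approximates all events $a\conn a'$ with $a,a'\in T$.
\end{corollary}

An additive error says little about a network that rarely fails. The next result has none.

\begin{theorem}[Rare events]\label{thm:rare}
Let $\F$ consist of the indicators of $M\ge1$ increasing terminal events whose probabilities under $\phi_{e^{-\delta}v}$ and $\phi_{e^{\delta}v}$ lie in $[e^{-L},1-e^{-L}]$. Then there is a reweighted minor with
\[
O\!\left(k+\frac{q^{3/2}\,L\,M\log(2M)}{\delta^3}\right)
\]
edges that is an $(\F,0,\delta)$-approximation.
\end{theorem}

\subsection{Implications for ferromagnets}

Given couplings $J_e\ge0$ and an inverse temperature $\beta>0$, set $v_e(\beta)=e^{\beta J_e}-1$. For an integer $q\ge2$, the Potts model gives a spin configuration $\sigma$ a probability proportional to $\exp(\beta\sum_{e=xy}J_e\one\{\sigma_x=\sigma_y\})$. It is sampled by drawing $\omega$ from $\phi_{v(\beta)}$ and giving each component an independent uniform spin \citep{edwardssokal}.

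The Ising model is the case $q=2$ with spins $\pm1$. Write $\langle\sigma_S\rangle$ for the expectation of $\prod_{x\in S}\sigma_x$.

\begin{corollary}\label{cor:ising}
For every ferromagnetic Ising model and every $\beta$, there is a ferromagnetic Ising model on a minor $H$ with $O(k^2/(\eps\delta^2))$ edges such that
\[
\langle\sigma_S\rangle_{G,\,e^{-\delta}\beta}-\eps\ \le\ \langle\sigma_S\rangle_H\ \le\ \langle\sigma_S\rangle_{G,\,e^{\delta}\beta}+\eps\qquad\text{for all }S\subseteq T .
\]
If only sets of size two are required, $O(k\log k/(\eps\delta^2))$ edges suffice.
\end{corollary}

The terminals can feel only a limited amount of change as $\beta$ runs from $0$ to $\infty$. As a result, neither rescaling nor monotonicity is needed at most temperatures.

\begin{theorem}[Most temperatures]\label{thm:most}
Let $q\ge1$ and $0<\eta\le1$. For every $(G,J,T)$ there is a set $Z\subset\mathbb R$ of Lebesgue measure at most $\eta$ with the following property. If $\log\beta\notin Z$ and $\F$ is any finite non-empty family of terminal observables, then there is a reweighted minor $H$ with
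\[
O\!\left(\frac{q^{3/2}\,k^2\log(2|\F|)}{\eps^2\eta^2}\right)
\]
edges such that $|\phi_H(f)-\phi_{v(\beta)}(f)|\le\eps$ for all $f\in\F$.
\end{theorem}

The probability of any event about the terminal spins is the expectation of a terminal observable. Taking all $2^{2^k}$ events shows that, at these temperatures, $O(k^22^k/(\eps\eta)^2)$ edges reproduce the law of the visible Ising spins to within $\eps$ in total variation.

\subsection{Limits of the guarantee}

The quadratic dependence in Corollary~\ref{cor:rel} cannot be lowered.

\begin{proposition}\label{prop:lower}
For every $k\ge2$ there is a network such that, whenever $\eps\le1/(32q)$, any reweighted minor that approximates all events $A\conn A'$ has at least $k(k-1)/(32q)$ edges.
\end{proposition}

One may also ask for $\delta=0$ at every temperature. A bound independent of the network still exists, but our proof gives no estimate of it.

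\begin{proposition}\label{prop:wqo}
For all $q$, $k$ and $\eps$ there is an $N$ such that every network with $k$ terminals has a reweighted minor $H$ with at most $N$ edges satisfying $|\phi_H(f)-\phi_v(f)|\le\eps$ for every terminal observable $f$.
\end{proposition}

\section{Reduction in a shrinking window}

Theorems~\ref{thm:main}, \ref{thm:rare} and~\ref{thm:most} all come from one random process. We first define the cost of an edge, then a move that acts on a single edge, and finally the schedule on which moves are made.

\subsection{Statistics and their variation}

A \emph{statistic} is a function $X$ of the odds vector $u$ that has one of the forms
\[
\phi_u(f),\qquad \log\phi_u(A),\qquad -\log\big(1-\phi_u(A)\big),
\]
where $f$ is an increasing real function of $\omega$ and $A$ is an increasing event. Wherever $X$ is finite, its \emph{variation} on a live edge is
\[
c_e(X,u)=\frac{\partial X(u)}{\partial\log u_e}.
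\]
This is non-negative by \eqref{eq:russo} and Property~\ref{prop:fkg}. Note that $X(e^su)$ is finite for all real $s$ as soon as it is finite for one.

Let $\X$ and $\Y$ be finite non-empty families of statistics. We say that $\Y$ \emph{dominates} $\X$ if
\[
c_e(X,u)\le\sum_{Y\in\Y}c_e(Y,u)
\]
for every $X\in\X$, every $u$ at which all these statistics are finite, and every live $e$. Every family dominates itself. By Property~\ref{prop:rank}, the single statistic $\phi_u(R)$ dominates the expectations of all increasing terminal observables.

\subsection{A move on one edge}

Put $B=3\sqrt q$. Let $e$ be live and let $\pi=\phi_v(\omega_e=1)$. The \emph{move} at $e$ changes only the coordinate $v_e$:
\begin{itemize}
\item If $v_e\le\sqrt q$, set it to $0$ with probability $(1-\pi)/2$, and double it otherwise.
\item If $v_e>\sqrt q$, set it to $\infty$ with probability $\pi/2$, and halve it otherwise.
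\end{itemize}
On average the move leaves $\phi_v$ unchanged. It is biased for the rescaled copies, but the bias has the useful sign: it strengthens weaker copies and weakens stronger ones.

\begin{lemma}\label{lem:move}
The move freezes $e$ with probability at least $1/(2B)$. Let $\tilde v$ be its outcome, let $|s|\le1/2$, and let $X$ be a statistic that is finite at $v$ and has $c=c_e(X,e^sv)\le1/(2B)$. Then $\zeta=X(e^s\tilde v)-X(e^sv)$ satisfies $|\zeta|\le\frac32Bc$, and
\[
\E\zeta\ge-B^2c^2\quad\text{if } s\le0,\qquad\qquad \E\zeta\le B^2c^2\quad\text{if } s\ge0 .
\]
\end{lemma}

\subsection{The reduction process}

Suppose that $\Y$ dominates $\X$ and that all their members are finite at the initial odds $v$. Choose $D>0$ with
\begin{equation}\label{eq:D}
D\ \ge\ \sum_{Y\in\Y}\big(Y(e^{\delta}v)-Y(e^{-\delta}v)\big),
\end{equation}
and set
\[
\lambda=\frac{\log(8|\X|)}{\eps},\quad \kappa=\frac{64D}{\delta},\quad m_0=\left\lceil\frac{128B^3\lambda\kappa}{\delta}\right\rceil,\quad \theta_m=\frac{\kappa}{m},\quad \rho_m=\frac1{4B^2\lambda\theta_m}.
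\]
The process runs in continuous time $t\in[0,\delta]$. When its current odds are $w$, the weak and the strong copy have odds $e^{t-\delta}w$ and $e^{\delta-t}w$. The \emph{cost} of a live edge is
\[
r_e=\sum_{Y\in\Y}\Big(c_e(Y,e^{t-\delta}w)+c_e(Y,e^{\delta-t}w)\Big).
\]

\begin{framed}
\noindent\textbf{Algorithm 1: Reduction in a shrinking window}
\begin{enumerate}
\item Start from $t=0$ and $w=v$. Let $m$ denote the current number of live edges.
\item Give each live edge an independent clock that rings at rate $\rho_m$.
\item When the clock of $e$ rings, accept if $r_e\le\theta_m/2$ and reject if $r_e>\theta_m$. In between, accept with a probability given by any fixed measurable function of $(t,w,e)$. On acceptance, apply the move at $e$ to $w$.
\item Stop as soon as $m\le m_0$ or $t=\delta$, and return $v'=w$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:core}
With probability at least $1/2$, the output $v'$ has at most
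\[
m_0=O\!\left(1+\frac{q^{3/2}\,D\log(2|\X|)}{\eps\,\delta^2}\right)
\]
live edges and satisfies $X(e^{-\delta}v)-\eps\le X(v')\le X(e^{\delta}v)+\eps$ for all $X\in\X$.
\end{theorem}

The tolerance in step 3 allows the costs to be estimated from samples. For $q=1$ this makes Theorem~\ref{thm:main} constructive in randomized polynomial time (see Appendix~\ref{app:complexity}).

\emph{Remark.} At this level of generality the window cannot be removed. Take $q=1$ and $n$ edges of odds one, let $|\omega|$ count the open edges, and let $1\ll r\ll\sqrt n$. The events $|\omega|\ge n/2+r$ and $|\omega|>n/2-r$ both have probability close to $1/2$. Once fewer than $2r$ edges are live, either the first is impossible or the second is certain. A quantitative form of Proposition~\ref{prop:wqo} must therefore use more about connectivity than its monotonicity.

\section{Conclusions}

Reliability networks and ferromagnets have vertex sparsifiers of polynomial size, and these can be taken to be minors. At a fixed small accuracy, $\Theta(k^2)$ edges are necessary and sufficient for all set-to-set connection probabilities.

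Three questions remain. The first is whether the size in Proposition~\ref{prop:wqo} is polynomial in $1/\eps$ for fixed $k$, which would cover critical models. The second is whether a number of edges polynomial in $k$ can reproduce the visible spins of an Ising model in total variation. The third is the optimal dependence on $\eps$ and $\delta$ in Theorem~\ref{thm:main}.

\appendix

\section{Deferred proofs}\label{app:proofs}

\subsection{Proof of Property~\ref{prop:freeze}}

Delete the edges of odds $0$. Contract edges of odds $\infty$ one at a time, for as long as this is possible without merging two terminals. Neither operation changes the number of components or the terminal partition of a configuration.

Every remaining edge of odds $\infty$ is a loop or joins two terminals. Keep a spanning forest of these edges, which has at most $k-1$ members, and delete the others, whose endpoints are always connected anyway. Finally, delete the isolated non-terminals. This changes $n(\omega)$ by a constant and so leaves the measure unchanged. \qed

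\subsection{Proof of Lemma~\ref{lem:move}}

Put $u=e^sv$ and $\pi_s=\phi_u(\omega_e=1)$. By monotonicity, $\pi_s\le\pi$ for $s\le0$ and $\pi_s\ge\pi$ for $s\ge0$. Property~\ref{prop:fkg}(b) gives $u_e/(q+u_e)\le\pi_s\le u_e/(1+u_e)$. Since $e^{1/2}<2$,
\begin{equation}\label{eq:marg}
\frac1{1-\pi_s}\le1+u_e\le B\ \ \text{ if } v_e\le\sqrt q,\qquad \frac1{\pi_s}\le1+\frac q{u_e}\le B\ \ \text{ if } v_e>\sqrt q .
\end{equation}
The case $s=0$ proves the claim about freezing.

Let $f$ be increasing, and set $\Delta=\phi_u(f\mid\omega_e=1)-\phi_u(f\mid\omega_e=0)$ and
\[
C=\Cov_u(f,\omega_e)=\pi_s(1-\pi_s)\Delta\ge0 .
\]
The two conditional expectations do not depend on $u_e$. Hence the change $z=\phi_{e^s\tilde v}(f)-\phi_u(f)$ equals $\Delta$ times the change in the probability that $e$ is open.

\emph{Case $v_e\le\sqrt q$.} That probability becomes $0$ or $2\pi_s/(1+\pi_s)$. So $z$ equals $-C/(1-\pi_s)$ or $C/(1+\pi_s)$, and
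\[
\E z=\frac C2\left(\frac{1+\pi}{1+\pi_s}-\frac{1-\pi}{1-\pi_s}\right)=\frac{C\,(\pi-\pi_s)}{1-\pi_s^2}.
\]

\emph{Case $v_e>\sqrt q$.} That probability becomes $1$ or $\pi_s/(2-\pi_s)$. So $z$ equals $C/\pi_s$ or $-C/(2-\pi_s)$, and
\[
\E z=\frac C2\left(\frac{\pi}{\pi_s}-\frac{2-\pi}{2-\pi_s}\right)=\frac{C\,(\pi-\pi_s)}{\pi_s(2-\pi_s)}.
\]

In both cases $|z|\le BC$ by \eqref{eq:marg}, while $\E z\ge0$ for $s\le0$ and $\E z\le0$ for $s\ge0$.

It remains to pass to the three kinds of statistic. For the last two, take $f=\one_A$ and $P=\phi_u(A)$. Define $\xi$ as in the following table, which also records $c$ and $\zeta$:
\[
\begin{array}{c|ccc}
X & c & \xi & \zeta\\ \hline
\phi_u(f) & C & z & \xi\\
\log\phi_u(A) & C/P & z/P & \log(1+\xi)\\
-\log(1-\phi_u(A)) & C/(1-P) & z/(1-P) & -\log(1-\xi)
\end{array}
\]
In each row $|\xi|\le Bc\le1/2$, so that $|\zeta-\xi|\le\xi^2\le B^2c^2$. Moreover, $\E\xi$ has the sign of $\E z$. All the stated bounds follow. \qed

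\subsection{Proof of Theorem~\ref{thm:core}}

If $v$ has at most $m_0$ live edges, then $v'=v$ and the claim follows from monotonicity. Assume otherwise, and let $\tau\le\delta$ be the stopping time. Before $\tau$ we have $m>m_0\ge1$. Since $\lambda\ge1$, the choice of $m_0$ gives
\begin{equation}\label{eq:small}
B\theta_m\le\lambda B\theta_m\le\tfrac12 .
\end{equation}

For a statistic $X$, write $X^-=X(e^{t-\delta}w)$ and $X^+=X(e^{\delta-t}w)$, and let $c_e^-(X)$ and $c_e^+(X)$ be the corresponding variations. With sums over live edges,
\begin{equation}\label{eq:drift}
X^-\le X(w)\le X^+,\qquad \partial_tX^-=\sum_ec_e^-(X),\qquad \partial_tX^+=-\sum_ec_e^+(X).
\end{equation}
Let $\alpha_e$ be the probability that a ring of $e$ is accepted. By domination,
\begin{equation}\label{eq:light}
\alpha_e>0\quad\Longrightarrow\quad c_e^\pm(X)\le r_e\le\theta_m\ \text{ for all } X\in\X\cup\Y .
\end{equation}
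Together with \eqref{eq:small}, this shows that Lemma~\ref{lem:move} applies to every accepted move, in both copies. In particular all statistics stay finite.

The pair $(t,w)$ is a Markov process with bounded jump rate. Its generator is
\[
\Gen F=\partial_tF+\rho_m\sum_e\alpha_e\,\E\big[F(t,\tilde w^{(e)})-F(t,w)\big],
\]
where $\tilde w^{(e)}$ is the outcome of the move at $e$. We use Dynkin's formula in the following form. If $F\ge0$, $g\ge0$ and $\Gen F\le-g$ before $\tau$, then $F_t+\int_0^tg$, stopped at $\tau$, is a non-negative local supermartingale. Therefore
\begin{equation}\label{eq:dynkin}
\E F_\tau+\E\int_0^\tau g\,dt\le F_0 .
\end{equation}

\emph{Step 1: accuracy.} Fix $X\in\X$ and let $\zeta$ be the change of $X^-$ in an accepted move at $e$. Lemma~\ref{lem:move}, \eqref{eq:small} and \eqref{eq:light} give $\lambda|\zeta|\le3/4$. Using $e^x-1\le x+x^2$ for $|x|\le1$, we obtain
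\[
\E\big[e^{-\lambda\zeta}-1\big]\le\Big(\lambda+\tfrac94\lambda^2\Big)B^2c_e^-(X)^2\le4\lambda^2B^2\theta_m\,c_e^-(X)=\frac{\lambda}{\rho_m}\,c_e^-(X).
\]
With \eqref{eq:drift}, this yields
\[
\Gen e^{-\lambda X^-}\le e^{-\lambda X^-}\sum_e(\alpha_e-1)\,\lambda\,c_e^-(X)\le0 .
\]
By \eqref{eq:dynkin} and Markov's inequality, the event $X^-_\tau<X(e^{-\delta}v)-\eps$ has probability at most $e^{-\lambda\eps}=1/(8|\X|)$. The same computation for $e^{\lambda X^+}$, using the case $s\ge0$ of the lemma, gives the same bound for $X^+_\tau>X(e^\delta v)+\eps$.

Now $X^-_\tau\le X(v')\le X^+_\tau$. A union bound shows that the required inequalities hold for all $X\in\X$ with probability at least $3/4$.

\emph{Step 2: time spent at high cost.} Let $S=\sum_er_e$ and $\Psi=\sum_{Y\in\Y}(Y^+-Y^-)$. Then $\Psi\ge0$ and $\partial_t\Psi=-S$ by \eqref{eq:drift}, and $\Psi_0\le D$ by \eqref{eq:D}. By Lemma~\ref{lem:move}, an accepted move at $e$ raises $\Psi$ in expectation by at most
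\[
B^2\sum_{Y\in\Y}\big(c_e^+(Y)^2+c_e^-(Y)^2\big)\le B^2r_e^2\le B^2\theta_mr_e .
\]
Hence $\Gen\Psi\le-S+S/(4\lambda)\le-S/2$, and \eqref{eq:dynkin} gives $\E\int_0^\tau S\,dt\le2D$. It follows that
\begin{equation}\label{eq:high}
\E\int_0^\tau\one\{S>\kappa/4\}\,dt\le\frac{8D}{\kappa}=\frac\delta8 .
\end{equation}

\emph{Step 3: time spent at low cost.} When $S\le\kappa/4$, at least $m/2$ live edges have $r_e\le\kappa/(2m)=\theta_m/2$, and their rings are always accepted. Edges then freeze at a total rate of at least
\[
\frac m2\cdot\rho_m\cdot\frac1{2B}=\frac{m^2}{16B^3\lambda\kappa}.
\]
The function $F=1/m_0-1/m$ is non-negative up to and including time $\tau$. It never increases, and each freezing lowers it by $1/(m(m-1))\ge1/m^2$. Thus $\Gen F\le-\one\{S\le\kappa/4\}/(16B^3\lambda\kappa)$, and \eqref{eq:dynkin} gives
\begin{equation}\label{eq:low}
\E\int_0^\tau\one\{S\le\kappa/4\}\,dt\le\frac{16B^3\lambda\kappa}{m_0}\le\frac\delta8 .
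\end{equation}

Adding \eqref{eq:high} and \eqref{eq:low} gives $\E\tau\le\delta/4$. So $\tau<\delta$ with probability at least $3/4$, and in that case $v'$ has at most $m_0$ live edges. Combining this with Step 1 completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\X$ consist of the statistics $\phi_u(f)$ for $f\in\F$, and let $\Y$ consist of $\phi_u(R)$ alone. Since $R-f$ is increasing, $\Cov_u(f,\omega_e)\le\Cov_u(R,\omega_e)$, so $\Y$ dominates $\X$. As $0\le R<k$, condition \eqref{eq:D} holds with $D=k$. Apply Theorem~\ref{thm:core} and then Property~\ref{prop:freeze}. \qed

\subsection{Proof of Theorem~\ref{thm:rare}}

For each of the $M$ events $A$, write $P(s)=\phi_{e^sv}(A)$ and $\ell(s)=\log\frac{P(s)}{1-P(s)}$. The function $|\omega|-\one_A$ is increasing, so \eqref{eq:russo} and Property~\ref{prop:fkg} give
\[
P'(s)=\Cov_{e^sv}(\one_A,|\omega|)\ge\Cov_{e^sv}(\one_A,\one_A)=P(s)(1-P(s)).
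\]
That is, $\ell'\ge1$. For $q=1$ this inequality is due to \citet{mooreshannon}.

Let $\X=\Y$ consist of the $2M$ statistics $\log\phi_u(A)$ and $-\log(1-\phi_u(A))$. Apply Theorem~\ref{thm:core} with window $\delta/2$, accuracy $\delta/4$ and $D=2ML$. The number of live edges is $O(q^{3/2}LM\log(2M)/\delta^3)$. Adding the guarantees for the two statistics of $A$ gives
\[
\ell(-\delta)\le\ell(-\delta/2)-\frac\delta2\le\log\frac{\phi_{v'}(A)}{1-\phi_{v'}(A)}\le\ell(\delta/2)+\frac\delta2\le\ell(\delta).
\]
Hence $P(-\delta)\le\phi_{v'}(A)\le P(\delta)$, and Property~\ref{prop:freeze} supplies the minor. \qed

\subsection{Proof of Corollary~\ref{cor:ising}}

Given $\omega$, the product $\prod_{x\in S}\sigma_x$ has mean one if every block meets $S$ in an even number of terminals, and mean zero otherwise. Thus $\langle\sigma_S\rangle$ is the probability of an increasing terminal event. Since $x\mapsto e^x-1$ is convex and vanishes at zero,
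\begin{equation}\label{eq:temp}
v(e^{-\delta}\beta)\le e^{-\delta}v(\beta)\qquad\text{and}\qquad e^{\delta}v(\beta)\le v(e^{\delta}\beta)
\end{equation}
in every coordinate.

Apply Theorem~\ref{thm:main} with accuracy $\eps/2$ to these $2^k$ events, or to the $\binom k2$ events with $|S|=2$. Monotonicity and \eqref{eq:temp} give the stated inequalities. By continuity, any infinite odds in $H$ can be replaced by large finite ones at a further cost of $\eps/2$. \qed

\subsection{Proof of Theorem~\ref{thm:most}}

Put $\delta=\eps\eta/(4k)$ and $h(s)=\phi_{v(e^s)}(R)$. The function $h$ is non-decreasing with values in $[0,k]$, so
\[
\int_{\mathbb R}\big(h(s+\delta)-h(s-\delta)\big)\,ds\le2\delta k .
\]
Let $Z$ be the set where the integrand exceeds $\eps/2$. Its measure is at most $4\delta k/\eps=\eta$.

Fix $\beta$ with $\log\beta\notin Z$, and write $v=v(\beta)$ and $W(g)=\phi_{e^\delta v}(g)-\phi_{e^{-\delta}v}(g)$. By \eqref{eq:temp}, $W(R)\le\eps/2$. Let $\X$ consist of $\phi_u(R+f)$ and $\phi_u(R-f)$ for $f\in\F$. By Property~\ref{prop:rank} these are statistics, and $\phi_u(2R)$ dominates them.

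Theorem~\ref{thm:core}, with $D=\eps$ and accuracy $\eps/2$, yields $v'$ with $O(q^{3/2}\log(2|\F|)/\delta^2)$ live edges. For $g=R\pm f$, the value $\phi_v(g)$ also lies between $\phi_{e^{-\delta}v}(g)$ and $\phi_{e^{\delta}v}(g)$, so
\[
|\phi_{v'}(g)-\phi_v(g)|\le W(g)+\eps/2 .
\]
Since $2f=(R+f)-(R-f)$ and $W(R+f)+W(R-f)=2W(R)\le\eps$, we conclude that $|\phi_{v'}(f)-\phi_v(f)|\le\eps$. Property~\ref{prop:freeze} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Take the complete graph on $T$, with all odds equal to $1/(4(k-1))$, and fix a terminal $a$.

By Property~\ref{prop:fkg}(b), the probability under $\phi_{e^{-\delta}v}$ that every edge at $a$ is closed is at most
\[
\Big(1+\frac{e^{-1/2}}{4q(k-1)}\Big)^{-(k-1)}\le\Big(1+\frac{e^{-1/2}}{4q}\Big)^{-1}\le1-\frac1{8q}.
\]
Under $\phi_{e^\delta v}$, a given path of length $j$ is open with probability at most $(2(k-1))^{-j}$. At most $(k-1)^{j-1}$ such paths join $a$ to a given $a'\ne a$. Summing over $j\ge1$ gives $\phi_{e^\delta v}(a\conn a')\le1/(k-1)$.

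All vertices are terminals, so a reweighted minor $H$ is a subgraph with new odds. Let $N$ be the set of neighbors of $a$ in $H$. The events $a\conn T\setminus\{a\}$ and $a\conn N$ coincide in $H$. If $H$ approximates both, then
\[
\frac1{8q}-\eps\ \le\ \phi_H(a\conn N)\ \le\ \frac{|N|}{k-1}+\eps .
\]
Hence $|N|\ge(k-1)/(16q)$. Summing over $a$ and dividing by two gives the bound. \qed

\subsection{Proof of Proposition~\ref{prop:wqo}}

We use the rooted form of the graph minor theorem \citep{rs}: for fixed $k$, finite graphs with $k$ distinct labelled terminals are well-quasi-ordered by the minor relation that preserves the terminals. In particular, any class of such graphs has finitely many minimal members up to isomorphism.

Cover the simplex of probability distributions on partitions of $T$ by finitely many sets $U_i$ of total variation diameter at most $\eps$. Let $\mathcal G_i$ be the class of graphs whose terminal partition has its law in $U_i$ for some choice of odds. Let $N$ be the largest number of edges in a minimal member of any $\mathcal G_i$.

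If the law of $(G,v)$ lies in $U_i$, then $G$ has a minimal member $H$ of $\mathcal G_i$ as a minor. With suitable odds, the law of $H$ also lies in $U_i$. \qed

\section{Complexity of the reduction}\label{app:complexity}

We count real arithmetic operations and assume access to a sampler for $\phi_u$ at any requested $u$. For $q=1$, a sample consists of $|E|$ independent coin flips.

\begin{proposition}
The minor of Theorem~\ref{thm:main} can be found with probability at least $1/3$ using, in expectation, $O(|E|^4\log|E|)$ samples and polynomially many further operations.
\end{proposition}

\begin{proof}
We may assume $|E|>m_0$. Here $D=k$, so the total ring rate $m\rho_m$ is at most $|E|^2$, and $\theta_m\ge k/|E|$. The expected number of rings is therefore at most $|E|^2$.

The cost $r_e$ is a sum of two covariances of the form $\Cov_u(R,\omega_e)$. For independent samples $\omega$ and $\omega'$, the quantity $\frac12(R(\omega)-R(\omega'))(\omega_e-\omega'_e)$ is an unbiased estimate of such a covariance and lies in $[-k,k]$. By Hoeffding's inequality, $O(|E|^2\log|E|)$ samples determine $r_e$ to within $\theta_m/4$, except with probability $1/(6|E|^2)$.

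Accept a ring when the estimate is at most $3\theta_m/4$. An accurate estimate always obeys step 3. Compare this procedure with the one that overrules the test whenever it violates step 3. The latter is an instance of Algorithm 1, and the two differ with probability at most $1/6$. The success probability is thus at least $1/2-1/6$.

Finally, a move needs one sample from $\phi_w$ and one fair coin. The edge is frozen if the coin shows heads and the edge is closed in the sample (when $w_e\le\sqrt q$) or open in it (when $w_e>\sqrt q$).
\end{proof}

\end{document}
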